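\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[The energy-critical Hartree equation with random $L^2$ data]{Almost sure global well-posedness and scattering for the energy-critical Hartree equation with $L^2$ data}
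\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing energy-critical Hartree equation on $\R^d$, $d\ge13$, with initial data given by the unit-scale randomization of a function $f\in L^2(\R^d)$. For every such $f$, with no assumption of symmetry, decay or smallness, the solution almost surely exists for all times. If $f$ is radial, the solution almost surely scatters and its nonlinear part converges in $H^1$. The main tool is a parametrix that carries each frequency of the self-consistent potential for a short, frequency-dependent time and is then reset. It recovers a full derivative in the energy estimate, and it does not require the potential to be independent of the data.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the defocusing Hartree equation
\begin{equation}\label{H}
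\left\{\begin{aligned}
(i\partial_t+\Delta)u&=\bigl(|x|^{-4}*|u|^2\bigr)u\quad\text{on }\R\times\R^d,\\
u(0)&=u_0,
\end{aligned}\right.
\end{equation}
where $d\ge5$. The rescaling $u\mapsto\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)$ maps solutions to solutions. It preserves the $\dot H^1$ norm and the conserved energy
\[
E(u)=\frac12\int|\nabla u|^2\,dx+\frac14\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dx\,dy ,
\]
so the problem is energy-critical. Convolution with $|x|^{-4}$ is a multiple of $|\nabla|^{4-d}$. Thus \eqref{H} is the counterpart in higher dimensions of the cubic nonlinear Schr\"odinger equation (NLS) on $\R^4$.

\medskip

Our aim is a large-data global theory for random initial data that have no regularity beyond finite mass, one full derivative below the scaling. In dimensions $d\ge13$ we obtain almost sure global well-posedness for the unit-scale randomization of any $f\in L^2$, and almost sure scattering when $f$ is radial.

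\medskip

Finite-energy solutions of \eqref{H} are global and scatter. Miao, Xu and Zhao proved this first for radial data \cite{MXZ07} and then in general \cite{MXZ11}. The corresponding theorem for the cubic NLS on $\R^4$ is due to Ryckman and Visan \cite{RV}.

The use of random data to go below the deterministic theory began with Bourgain \cite{B94,B96} and Burq--Tzvetkov \cite{BT}. For the unit-scale randomization, B\'enyi--Oh--Pocovnicu \cite{BOP2} proved local and conditional global results for the cubic NLS. Oh--Okamoto--Pocovnicu \cite{OOP} proved almost sure global well-posedness of the energy-critical NLS for $d=5,6$ and data in $H^s$ with $s$ close to $1$. For the cubic NLS on $\R^4$ with radial $f$, almost sure scattering was shown by Killip--Murphy--Visan \cite{KMV} for $s>\frac56$ and by Dodson--L\"uhrmann--Mendelson \cite{DLM2} for $s>\frac12$. The latter paper also reduces scattering for general $f\in H^s$, $s>\frac13$, to an a priori bound on the energy of the nonlinear part. It is the starting point of the present work.

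The closest result for \eqref{H} is that of Feng--Ye--Yang \cite{FYY}. For radial $f\in H^s$ they prove almost sure local well-posedness when $s>\frac d{2(d-1)}$, and almost sure scattering when $d\ge7$ and $s>1-\frac2d$. Every unconditional global result just listed needs more than half a derivative. Radial symmetry or regularity can be traded for a stronger randomization. Spitz \cite{Spitz} also randomizes in space and in angle, while Shen--Soffer--Wu \cite{SSW} and, for \eqref{H} on $\R^5$, Tao--Zhao \cite{TZ} use frequency cubes that shrink at infinity. We keep the unit-scale randomization.

\subsection{Randomization procedure}

We follow \cite{ZF,LM,BOP1}. Fix an even function $0\le\psi\in C_c^\infty([-1,1]^d)$ with $\sum_{k\in\Z^d}\psi(\cdot-k)=1$, and let $Q_k$ be the Fourier multiplier with symbol $\psi(\xi-k)$. Let $(g_k)_{k\in\Z^d}$ be independent standard complex Gaussians. For $f\in L^2(\R^d)$ put
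\begin{equation}\label{rand}
f^\omega=\sum_{k\in\Z^d}g_k(\omega)\,Q_kf .
\end{equation}
The series converges almost surely in $L^2$. It gains no Sobolev regularity, and it does not preserve radial symmetry.

\subsection{Main results}

Set $q=\frac{2d}{d-4}$. If $u\in C_tL^2_x\cap L^2_tL^q_x$ on an interval, then the nonlinearity lies in $L^1_tL^2_x$ there. We call such a function a solution if it satisfies Duhamel's formula.

\begin{theorem}\label{thm:gwp}
Let $d\ge13$ and $f\in L^2(\R^d)$. Almost surely, \eqref{H} with $u_0=f^\omega$ has a unique global solution
\[
u\in C\bigl(\R;L^2(\R^d)\bigr)\cap L^2_{\rm loc}\bigl(\R;L^q(\R^d)\bigr).
\]
The finite-energy solutions with data $P_{\le n}f^\omega$ converge to $u$ in $C([-T,T];L^2)$ for every $T$.
\end{theorem}

\begin{theorem}\label{thm:scat}
Let $d\ge13$ and let $f\in L^2(\R^d)$ be radial. Almost surely, the solution in Theorem~\ref{thm:gwp} lies in $L^2(\R;L^q)$, the difference $u(t)-e^{it\Delta}f^\omega$ is bounded in $H^1$, and there are $v^\pm\in H^1(\R^d)$ with
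\[
\lim_{t\to\pm\infty}\bigl\|u(t)-e^{it\Delta}(f^\omega+v^\pm)\bigr\|_{H^1}=0 .
\]
\end{theorem}

In these dimensions Theorem~\ref{thm:scat} lowers the threshold $s>1-\frac2d$ of \cite{FYY} to $s=0$. Theorem~\ref{thm:gwp} also removes the symmetry assumption from the existence theory.

\begin{remark}
In Theorem~\ref{thm:gwp} we do not claim that $u-e^{it\Delta}f^\omega$ has finite energy. The proof shows that $u-\zeta$ is bounded in $H^1$ on $[0,T]$, where $\zeta$ solves \eqref{H} with data $P_{>N}f^\omega$ and $N=N(\omega,T)$ is large.
\end{remark}

\begin{remark}
The randomness is used only in Section~\ref{sec:as}, to verify the hypotheses of the deterministic Propositions~\ref{prop:A} and~\ref{prop:B}.
\end{remark}

We now describe the argument. Write $u=\zeta+w$, where $\zeta$ carries the data above a large frequency $N$. We want to keep $\|\nabla w\|_2$ below $N$. The time derivative of the energy of $w$ contains the term $\int W\nabla\zeta\cdot\nabla\bar w$, where $W$ is a potential generated by the solution. This term loses one derivative. Local smoothing could return half a derivative on each factor. However, the local smoothing norm of $\nabla w$ is controlled only by a rapidly growing function of the energy, so the estimate does not close.

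We therefore replace $\zeta$ by a parametrix $z$ that absorbs $W$. The part of $W$ at frequency $M$ is allowed to act on $z$ for a time slightly shorter than $N^{-1}M^{-2}$. Its effect is then removed from $z$ and added to the finite-energy part. Two facts make this work.

First, the total potential seen by $z$ up to any given time is bounded in $L^1_t\cF L^1$. Hence $z$ is an average of Galilean transforms of the free evolution, and it inherits the Lebesgue bounds of the free evolution. No independence is needed for this.

Second, each piece removed from $z$ is estimated by pairing two \emph{free} waves against the potential. Both halves of the local smoothing gain are then available, with constants that depend only on the mass. The pieces add up to $o(N)$ in $H^1$.

Several ingredients are borrowed. The splitting at frequency $N$ comes from \cite{B98,CO,SSW}. The passage from energy bounds to space-time bounds follows \cite{Poc,BOP2}, and the coupling of energy and Morawetz estimates follows \cite{DLM1,KMV,DLM2}. The use of potentials in $\cF L^1$ is classical, see \cite{JSS}, as is the use of frequency-dependent time intervals, see \cite{BGT}. Bringmann \cite{Bring} and Deng--Nahmod--Yue \cite{DNY} also build part of the potential into the linear flow, but they rely on its independence from the high-frequency data.

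\begin{remark}
The results have three limitations. We do not prove scattering for general $f$, since the constants in Theorem~\ref{thm:gwp} depend on $T$. We say nothing about $5\le d\le12$. Finally, the proof uses that the high frequencies of the potential are small in terms of the mass alone. This fails for the local cubic nonlinearity, so we obtain no new result for the cubic NLS on $\R^4$.
\end{remark}

\noindent{\it Organization of the paper.} Section~\ref{sec:prelim} collects deterministic preliminaries. Section~\ref{sec:frame} defines the norms for the data and gives the Galilean expansion, and Section~\ref{sec:duh} contains the two short-time estimates. The probabilistic bounds are in Section~\ref{sec:as}. The parametrix is constructed in Section~\ref{sec:param}. Theorems~\ref{thm:gwp} and~\ref{thm:scat} are proved in Sections~\ref{sec:gwp} and~\ref{sec:scat}.

\section{Notation and preliminaries}\label{sec:prelim}

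From now on $d\ge13$. Besides $q=\frac{2d}{d-4}$ we fix
\[
r=4d,\qquad \frac1p=\frac12-\frac1r,\qquad\alpha=\frac d2-\frac54 .
\]
Note that $\frac dp=\frac d2-\frac14>6$. We write $\|\cdot\|_\varrho$ for the $L^\varrho(\R^d)$ norm and $\|a\|_{2,r}=\|a\|_2+\|a\|_r$. The Fourier transform is normalized by $W(x)=\int e^{ix\cdot\xi}\widehat W(\xi)\,d\xi$, and $\|W\|_{\cF}=\|\widehat W\|_1$.

The letters $K,L,M,N,\Lambda,n$ denote powers of two. Let $\varphi$ be smooth, radial and non-increasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The multiplier $P_{\le M}$ has symbol $\varphi(\xi/M)$, and we set $P_M=P_{\le M}-P_{\le M/2}$ and $P_{>M}=1-P_{\le M}$. For $l\in\Z^d$ the multiplier $Q_{M,l}$ has symbol $\psi(\xi/M-l)$.

Let $j[a]=\im(\bar a\nabla a)$. If $a$ solves a Schr\"odinger equation with a real potential, then $\partial_t|a|^2=-2\dv j[a]$. With $c=a-b$ we have
\begin{equation}\label{j}
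j[a]-j[b]=\im(\bar a\nabla c-b\nabla\bar c)+\nabla\im(\bar c\,b).
\end{equation}
We use the Strichartz estimates, including the endpoint \cite{KT}, and the local smoothing estimate \cite{CS,Sj,Ve}
\begin{equation}\label{LS}
\bigl\|\jb{x}^{-b}e^{it\Delta}\phi\bigr\|_{L^2(\R\times\R^d)}\lesssim_b\|\phi\|_{\dot H^{-1/2}},\qquad b>\tfrac12 .
\end{equation}

Write $\cV[\sigma]=|x|^{-4}*\sigma$, and for real $\sigma$ put
\[
\|\sigma\|_{\cP}^2=\int\cV[\sigma]\,\sigma\,dx=c\,\|\sigma\|_{\dot H^{(4-d)/2}}^2\lesssim\|\sigma\|_{d/(d-2)}^2 .
\]
The operator $P_M\cV$ is convolution with $M^4G(Mx)$ for a fixed Schwartz function $G$. With $\cK(x)=|x|^{-4}+|x|^{-6}$ we have $|\nabla^i\cV[\sigma]|\lesssim\cK*|\sigma|$ for $i=0,1,2$. The kernel of $P_{\le1}\cV$ is also $O(\cK)$.

\begin{lemma}\label{lem:pot}
The following bounds hold:
\begin{gather}
\|P_{\le M}\cV[\sigma]\|_{\cF}+\|\nabla P_{\le M}\cV[\sigma]\|_d\lesssim M^2\|\sigma\|_{\cP},\label{pot1}\\
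\|\cV[|a|^2]\|_{\cF}+\|\nabla\cV[|a|^2]\|_\infty\lesssim\|a\|_{2,r}^2,\label{pot2}\\
\sup_y\|\cK(\cdot-y)\,a\|_2\lesssim\|a\|_{2,r},\label{pot3}\\
\bigl\|\cK(x-y)\jb{x}^{\frac32-\alpha}\bigr\|_{L^p_x}\lesssim\jb{y}^{-\frac32}.\label{pot4}
\end{gather}
\end{lemma}

\begin{proof}
The first term in \eqref{pot1} is bounded by Cauchy--Schwarz, since $\int_{|\xi|\le2M}|\xi|^{4-d}\,d\xi\sim M^4$. For the second use $\dot H^{d/2-1}\subset L^d$.

Since $6p<d$, we have $\cK\in L^p+L^\infty$. This gives \eqref{pot3}, and hence the bound for the second term in \eqref{pot2}. For the first term, bound the Fourier transform of $|a|^2$ in $L^\infty$ on $\{|\xi|\le1\}$ and in $L^2$ on $\{|\xi|>1\}$. This gives $\|a\|_2^2+\|a\|_4^2$.

For \eqref{pot4} let $\beta=\alpha-\frac32\ge\frac32$. The region $|x-y|\le1$ contributes $O(\jb y^{-\beta})$. As $4p,\beta p<d<(4+\beta)p$, the rest contributes $O(\jb y^{d/p-4-\beta})=O(\jb y^{-3/2})$.
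\end{proof}

We rely on the following theorem.

\begin{theorem}[Miao--Xu--Zhao \cite{MXZ11}]\label{thm:MXZ}
For $u_0\in\dot H^1(\R^d)$, $d\ge5$, equation \eqref{H} has a global solution $u\in C(\R;\dot H^1)$ with $\|\nabla u\|_{L^a_tL^b_x(\R\times\R^d)}\le C(E(u_0))$ for all admissible pairs $(a,b)$. If $u_0$ lies in $H^\infty=\bigcap_kH^k$, then $u\in C(\R;H^k)$ for all $k$.
\end{theorem}

\begin{lemma}\label{lem:limit}
Solutions in $C([0,T];L^2)\cap L^2([0,T];L^q)$ are unique. Let $u_0\in L^2$, and let $u^n$ be the solution with data $P_{\le n}u_0$. If $(u^n)$ is bounded in $L^2([0,T];L^q)$, then it converges in $C([0,T];L^2)$ to a solution with data $u_0$.
\end{lemma}

\begin{proof}
Let $\frac1{q_0}=\frac12-\frac4{3d}$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{tri}
\|\cV[a\bar b]c\|_2\lesssim\|a\|_2\|b\|_q\|c\|_q,\qquad
\|\cV[a\bar b]c\|_2\lesssim\|a\|_{q_0}\|b\|_{q_0}\|c\|_{q_0}.
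\end{equation}
For two solutions $u,u'$, the term $\cV[|u|^2](u-u')$ does not contribute to the derivative of $\|u-u'\|_2^2$, because the potential is real. The first bound in \eqref{tri} and Gronwall's inequality then yield
\[
\|u(t)-u'(t)\|_2\le\|u(0)-u'(0)\|_2\exp\Bigl(C\int_0^t\bigl(\|u\|_q^2+\|u'\|_q^2\bigr)\,ds\Bigr).
\]
This gives uniqueness and the convergence of $u^n$. The limit is in $L^2_tL^q_x$ by Fatou's lemma. By interpolation $u^n$ converges in $L^3_tL^{q_0}_x$, so the nonlinearity converges in $L^1_tL^2_x$.
\end{proof}

The parametrix has jumps in time, so we need a version of the usual perturbation argument that allows them.

\begin{lemma}\label{lem:pert}
Let $v\colon[0,T)\to H^\infty$ be bounded and right-continuous, with finitely many jumps $\eta_i$. Suppose that $(i\partial_t+\Delta)v=\cV[|v|^2]v+e$ between the jumps, and that
\[
\|v\|_{L^\infty_tH^1}+\|e\|_{L^1_tH^1}+\sum_i\|\eta_i\|_{H^1}\le R .
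\]
Then $\|v\|_{L^2_tL^q_x}$ and the total variation of $e^{-it\Delta}v(t)$ in $H^1$ are at most $C(R)$. The constant does not depend on $T$ or on the number of jumps.
\end{lemma}

\begin{proof}
Let $\|a\|_S=\|\nabla a\|_{L^3_tL^{6d/(3d-4)}_x}$, which is an admissible Strichartz norm. The Sobolev and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{triS}
\|\nabla(\cV[a\bar b]c)\|_{L^1_tL^2_x}\lesssim\|a\|_S\|b\|_S\|c\|_S .
\end{equation}
Let $\nu$ be the sum of $\|e(t)\|_{H^1}\,dt$ and of point masses $\|\eta_i\|_{H^1}$ at the jump times. Given $\epsilon>0$, divide $[0,T)$ into at most $1+R/\epsilon$ intervals whose interiors have $\nu$-measure at most $\epsilon$.

On one such interval $J$, let $\tilde v$ be the solution of \eqref{H} that agrees with $v$ at the left endpoint. By Theorem~\ref{thm:MXZ}, $J$ splits into $C(R)$ subintervals on which $\|\tilde v\|_S$ is below a small absolute constant. In Duhamel's formula for $v-\tilde v$, the term $e$ and the jumps contribute $O(\epsilon)$ to all $\dot H^1$ Strichartz norms, by Minkowski's inequality. We apply \eqref{triS} and a continuity argument on each subinterval in turn. If $\epsilon=\epsilon(R)$ is small, this gives $\|v-\tilde v\|_{S(J)}\le1$.

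Summing over $J$ gives $\|v\|_S\le C(R)$. By \eqref{triS} and the endpoint Strichartz estimate, $\|v\|_{L^2_tL^q_x}\lesssim\|\nabla v\|_{L^2_tL^{2d/(d-2)}_x}\le C(R)$. By \eqref{tri} and \eqref{triS} the nonlinearity is then bounded in $L^1_tH^1$, which bounds the variation.
\end{proof}

\section{Functional framework}\label{sec:frame}

We use two norms for the initial data. Let $T\ge1$ be an integer, and let $B$ range over the unit cubes of the lattice $\Z^d$. For $M\ge1$ and $l\in\Z^d$ define
\[
\Phi_{M,l}(x)=\sup_{0\le t\le T}\bigl|(e^{it\Delta}Q_{M,l}h)(x+2tMl)\bigr|,\qquad
A_{M,l}(h)=\Bigl(\sum_B\sup_B\Phi_{M,l}^2\Bigr)^{1/2}.
\]
Thus $\Phi_{M,l}$ is a maximal function taken in the frame that moves with the frequency cube. We set
\begin{align*}
\|h\|_{Y_T}&=\|h\|_2+\|e^{it\Delta}h\|_{L^2([0,T];L^r)}+\sup_{M\ge1}M^{-\frac34}\Bigl(\sum_lA_{M,l}(h)^2\Bigr)^{1/2},\\
\|h\|_Z&=\|h\|_2+\Bigl(\sum_{K\ge1}K\,\bigl\|\jb x^\alpha e^{it\Delta}P_Kh\bigr\|_{L^2(\R;L^r)}^2\Bigr)^{1/2}.
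\end{align*}
Translation by $y$ has norm $O(1)$ on $Y_T$ and $O(\jb y^\alpha)$ on $Z$. Hence $P_{\le n}$ is bounded on both spaces, uniformly in $n\ge1$.

A \emph{Galilean transform} of a free wave $F=e^{it\Delta}h$ is a free wave of the form
\begin{equation}\label{gal}
H(t,x)=e^{i\xi\cdot x-it|\xi|^2}F\bigl(t,x-X(t)\bigr),\qquad X(t)=x_0+2t\xi .
\end{equation}
A \emph{history} of length $m\ge0$ is a tuple $\lambda=(s_1,\xi_1,\dots,s_m,\xi_m)$ with $0<s_1<\dots<s_m$ and $\xi_i\in\R^d$. Put $\tau_\lambda=s_m$, with $\tau_\lambda=0$ if $m=0$. Let $H_\lambda$ be the transform \eqref{gal} with
\[
\xi=\xi_\lambda=\sum_i\xi_i,\qquad X(t)=X_\lambda(t)=2\sum_i(t-s_i)\xi_i .
\]

\begin{lemma}\label{lem:dyson}
Suppose that $\kappa=\int_0^b\|W(s)\|_{\cF}\,ds<\infty$, and let $z$ solve $(i\partial_t+\Delta)z=Wz$ with $z(0)=h\in L^2$. Then for $0\le t\le b$,
\[
z(t)=\sum_{m\ge0}\int\mathbf 1_{\{\tau_\lambda\le t\}}H_\lambda(t)\,d\mu_m(\lambda).
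\]
Here $\mu_m$ is a complex measure on histories of length $m$ with $s_m<b$. It satisfies $d|\mu_m|=\prod_i|\widehat W(s_i,\xi_i)|\,d\xi_i\,ds_i$, so its total mass is at most $\kappa^m/m!$. In particular, $\|z(t)\|_\varrho\le e^\kappa\|F(t)\|_\varrho$ for all $\varrho\ge2$.
\end{lemma}

\begin{proof}
Expand $z$ in its Dyson series, and write each factor of $W$ as a Fourier integral. For a free wave $H$ we have
\[
e^{i(t-s)\Delta}\bigl[e^{i\xi\cdot x}H(s)\bigr](x)=e^{i\xi\cdot x-i(t-s)|\xi|^2}H\bigl(t,x-2(t-s)\xi\bigr).
\]
By induction, the integrand belonging to $\lambda$ is $H_\lambda(t)\prod_i\widehat W(s_i,\xi_i)$ times a unimodular constant that depends only on $\lambda$.
\end{proof}

\section{Duhamel estimates on short time intervals}\label{sec:duh}

Both lemmas in this section bound a Duhamel integral in $H^1$ without using any derivative of the data. The first one is uniform over all Galilean transforms. In particular, it covers waves that travel together with the potential.

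\begin{lemma}\label{lem:A}
Let $M\in2^\Z$, and let $I\subset[0,T]$ be an interval with $|I|\le\min(1,M^{-2})$. Suppose that $W$ has spatial Fourier support in $\{|\xi|\le2M\}$ and that
\begin{equation}\label{hypW}
\int_{\R^d}\sup_{t\in I}|W(t,x)|\,dx\le M^{4-d}.
\end{equation}
Then every Galilean transform $H$ of $e^{it\Delta}h$ satisfies
\[
\Bigl\|\int_Ie^{-is\Delta}(WH)(s)\,ds\Bigr\|_{H^1}\lesssim\min\bigl(M^3,M^{\frac{17}4-\frac d2}\bigr)\|h\|_{Y_T}.
\]
\end{lemma}

\begin{proof}
Put $C_0=\sqrt d+2$. If $\widehat\phi$ is supported in the ball $B(k,C_0M)$ and $|k|\ge2C_0M$, then
\begin{equation}\label{LS2}
\|e^{it\Delta}\phi\|_{L^\infty_xL^2_t}\lesssim|k|^{-\frac12}M^{\frac{d-1}2}\|\phi\|_2 .
\end{equation}
To see this, rotate so that $k$ lies on the first axis. Fix the other $d-1$ frequency variables, and apply Plancherel's theorem in $t$ after substituting $\tau=\xi_1^2$. Then use Minkowski's inequality and Cauchy--Schwarz in the other variables.

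Let $H_l$ be the transform \eqref{gal} of $e^{it\Delta}Q_{M,l}h$, and let $k_l=Ml+\xi$. Put $a_l=A_{M,l}(h)$ if $M\ge1$, and $a_l=M^{\frac{d-1}2}\|Q_{M,l}h\|_2$ if $M<1$. We claim that on $[0,T]$,
\begin{equation}\label{Hl}
\|H_l\|_{L^\infty_{t,x}}\lesssim a_l,\qquad\text{and}\qquad\|H_l\|_{L^\infty_xL^2_t}\lesssim|k_l|^{-\frac12}a_l\quad\text{if }|k_l|\ge2C_0M .
\end{equation}
For $M<1$ this follows from Bernstein's inequality and \eqref{LS2}. For $M\ge1$ we have
\[
|H_l(t,x)|\le\Phi_{M,l}(x-x_0-2tk_l),
\]
and the point $x-x_0-2tk_l$ stays in each unit cube for a time $O(|k_l|^{-1})$. This proves \eqref{Hl}.

The function $D_l=\int_Ie^{-is\Delta}(WH_l)\,ds$ has Fourier support in $B(k_l,C_0M)$. Suppose first that $|k_l|\ge2C_0\max(1,M)$. For $\phi$ with Fourier support in the same ball, \eqref{hypW}, \eqref{LS2} and \eqref{Hl} give
\[
|\jb{D_l,\phi}|\le\|W\|_{L^1_xL^\infty_t}\|H_l\|_{L^\infty_xL^2_t}\|e^{it\Delta}\phi\|_{L^\infty_xL^2_t}\lesssim|k_l|^{-1}M^{\frac{7-d}2}a_l\|\phi\|_2 .
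\]
Hence $\|D_l\|_{H^1}\lesssim M^{\frac{7-d}2}a_l$. For the remaining $l$ we use $\|W(t)\|_2\lesssim M^{4-\frac d2}$, which follows from \eqref{hypW} and Bernstein's inequality. It gives
\[
\|D_l\|_{H^1}\lesssim\max(1,M)\,|I|\,M^{4-\frac d2}a_l\lesssim M^{\frac{7-d}2}a_l .
\]
The balls $B(k_l,C_0M)$ have bounded overlap, so $\|\sum_lD_l\|_{H^1}\lesssim M^{\frac{7-d}2}(\sum_la_l^2)^{1/2}$. The last factor is at most $M^{\frac34}\|h\|_{Y_T}$ if $M\ge1$, and it is $O(M^{\frac{d-1}2}\|h\|_2)$ if $M<1$.
\end{proof}

For the second estimate we write
\[
a_I(h)=\Bigl(\sum_{K\ge1}K\,\bigl\|\jb x^\alpha e^{it\Delta}P_Kh\bigr\|^2_{L^2(I;L^r)}\Bigr)^{1/2}.
\]
For any family of disjoint intervals, $\sum_Ia_I(h)^2\le\|h\|_Z^2$.

\begin{lemma}\label{lem:B}
Let $M,R\ge1$ and $|I|\le M^{-2}$. Suppose that $W$ has spatial Fourier support in $\{|\xi|\le2M\}$ and that $\widehat h$ vanishes for $|\xi|\le1$. Let $H$ be as in \eqref{gal}, with $|\xi|\le RM$ and with $|X(t)|\le R$ on $I$. Then
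\[
\Bigl\|\int_Ie^{-is\Delta}(WH)(s)\,ds\Bigr\|_{H^1}\lesssim R^{\alpha+1}\bigl\|\jb x^{\frac32-\alpha}W\bigr\|_{L^\infty(I;L^p)}\,a_I(h).
\]
\end{lemma}

\begin{proof}
Let $H_K$ be the transform of $e^{it\Delta}P_Kh$, and put $b_K=\|\jb x^{3/2}WH_K\|_{L^2(I\times\R^d)}$. By H\"older's inequality,
\[
\Bigl(\sum_KKb_K^2\Bigr)^{1/2}\lesssim R^\alpha\bigl\|\jb x^{\frac32-\alpha}W\bigr\|_{L^\infty(I;L^p)}\,a_I(h).
\]
If $K\ge20RM$, then $WH_K$ has frequencies of size between $K/4$ and $4K$. By the dual of \eqref{LS}, its contribution is $O(K^{1/2}b_K)$ in $H^1$. These contributions are almost orthogonal.

If $K<20RM$, then $WH_K$ has frequencies $O(RM)$, and its contribution is $O(RM|I|^{1/2}b_K)=O(Rb_K)$. These contributions are summed by Cauchy--Schwarz.
\end{proof}

\section{Almost sure bounds for the free evolution}\label{sec:as}

\begin{proposition}\label{prop:as}
Let $f\in L^2(\R^d)$. Almost surely $f^\omega\in L^2\cap L^q$ and
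\[
\liminf_{N\to\infty}\|P_{>N}f^\omega\|_{Y_T}=0\quad\text{for every integer }T\ge1 .
\]
If $f$ is radial, then almost surely $\liminf_{N\to\infty}\|P_{>N}f^\omega\|_Z=0$.
\end{proposition}

\begin{proof}
The multiplier $P_{>N}$ commutes with \eqref{rand} and preserves radial symmetry, and $\|P_{>N}f\|_2\to0$. By Fatou's lemma it therefore suffices to bound the second moment of each norm of $f^\omega$ by $C\|f\|_2^2$, where $C$ may depend on $T$.

We use the following form of Khintchine's inequality. For $2\le\varrho<\infty$ and functions $\phi_k$ on any measure space,
\begin{equation}\label{khin}
\E\Bigl\|\sum_kg_k\phi_k\Bigr\|_{L^\varrho}^2\lesssim_\varrho\Bigl\|\Bigl(\sum_k|\phi_k|^2\Bigr)^{1/2}\Bigr\|_{L^\varrho}^2\le\sum_k\|\phi_k\|_{L^\varrho}^2 .
\end{equation}
Together with the unit-scale Bernstein inequality, this gives $\E\|e^{it\Delta}f^\omega\|_\varrho^2\lesssim\|f\|_2^2$ for each $t$. This settles the $L^q$ norm and the first two terms of the $Y_T$ norm.

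\smallskip
\noindent\emph{The maximal functions.} Fix $M\ge1$ and $l$. Up to a unimodular factor, $(e^{it\Delta}Q_{M,l}f^\omega)(x+2tMl)$ is a free wave $G=\sum_kg_kG_k$. Each $G_k$ has frequencies in a cube of side at most $2$ inside $[-M,M]^d$, and $\|G_k(t)\|_2=\|Q_kQ_{M,l}f\|_2$. Write
\[
G^\sharp=|G|+M^{-1}|\nabla G|+M^{-2}|\partial_tG|,
\]
and define $G_k^\sharp$ in the same way.

Let $J$ be an interval of length $1/M$. For $|t|\le1/M$, the phase $t|\xi|^2$ has bounded derivatives of all positive orders near the frequency cube of $G_k$. So for $t,t'\in J$ we have $G_k^\sharp(t)\lesssim\jb\cdot^{-2d}*|G_k(t')|$, and therefore
\[
\sum_B\sup_{J\times B}(G_k^\sharp)^2\lesssim\|Q_kQ_{M,l}f\|_2^2 .
\]
Take $\varrho=8(d+2)$. Sobolev embedding on cells of side $M^{-2}$ in time and $M^{-1}$ in space gives
\[
\sup_{J\times B}|G|\lesssim M^{1/8}\|G^\sharp\|_{L^\varrho(J\times B)} .
\]
We apply \eqref{khin} and sum over $B$, over $l$, and over the $TM$ intervals $J$ that cover $[0,T]$. The result is
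\[
\E\sum_lA_{M,l}(f^\omega)^2\lesssim TM^{5/4}\|f\|_2^2 .
\]
After multiplication by $M^{-3/2}$ this is summable in $M$.

\smallskip
\noindent\emph{The radial bound.} We adapt \cite{DLM1,KMV,DLM2} to $d$ dimensions. The numbers $Q_k\phi(x)$, $k\in\Z^d$, are up to phases the Fourier coefficients of the periodization of $\check\psi(x-\cdot)\phi$. Bessel's inequality gives
\[
\sum_k|Q_k\phi(x)|^2\lesssim\int\jb{x-y}^{-8d}|\phi(y)|^2\,dy .
\]
If $\phi$ is radial, we may average the kernel over the direction of $y$. The average is $O(\jb x^{1-d}\jb{|x|-|y|}^{-4d})$. Minkowski's inequality in $L^{r/2}_x$ now yields
\[
\Bigl\|\jb x^\alpha\Bigl(\sum_k|Q_k\phi|^2\Bigr)^{1/2}\Bigr\|_r^2\lesssim\int\jb y^{2\alpha+1-d+\frac{2(d-1)}r}|\phi(y)|^2\,dy=\int\jb y^{-1-\frac1{2d}}|\phi(y)|^2\,dy .
\]
Take $\phi=e^{it\Delta}P_Kf$, integrate in $t$, and use \eqref{khin} and \eqref{LS}. We obtain
\[
\E\bigl\|\jb x^\alpha e^{it\Delta}P_Kf^\omega\bigr\|_{L^2_tL^r_x}^2\lesssim K^{-1}\|P_Kf\|_2^2,
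\]
and hence $\E\|f^\omega\|_Z^2\lesssim\|f\|_2^2$.
\end{proof}

\section{The parametrix and the energy estimate}\label{sec:param}

Fix $u_0\in L^2\cap L^q$ and an integer $T\ge1$. Let $\delta>0$ be small, and let $N\ge1/\delta$ satisfy $\|\nabla P_{\le N}u_0\|_2\le\delta N$. This holds for all large $N$, since $u_0\in L^2$. For $n\ge2N$, let $u$ be the solution of \eqref{H} with data $P_{\le n}u_0$, and put
\[
h=P_{\le n}P_{>N}u_0,\qquad F=e^{it\Delta}h .
\]
We treat two settings at once.
\begin{itemize}
\item[(A)] We assume $\|P_{>N}u_0\|_{Y_T}\le\delta$. We let $\zeta$ be the solution of \eqref{H} with data $h$, and we set $V_0=\cV[|\zeta|^2]$. Implicit constants may depend on $T$.
\item[(B)] We assume $\|P_{>N}u_0\|_Z\le\delta$. We set $\zeta=F$ and $V_0=0$. Implicit constants do not depend on $T$.
\end{itemize}
In both settings the constants may depend on $\|u_0\|_2+\|u_0\|_q$. They never depend on $\delta$, $N$, $n$, or on the parameters $T_*$ and $\Lambda$ below. The functions $u$ and $\zeta$ lie in $C(\R;H^k)$ for every $k$, which justifies the computations that follow.

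We have $\int_J\|F\|_{2,r}^2\,dt\lesssim\delta^2$ for every interval $J\subset[0,T]$ with $|J|\le1$. In setting (A), Lemma~\ref{lem:dyson} and \eqref{pot2} show that $\kappa(t)=\int_0^t\|V_0\|_\cF\,ds$ satisfies $\kappa\lesssim\delta^2e^{2\kappa}$ on $[0,T]$. By continuity, in both settings,
\begin{equation}\label{zeta}
\int_0^T\|V_0\|_\cF\,dt\lesssim\delta^2,\qquad\|\zeta(t)\|_\varrho\lesssim\|F(t)\|_\varrho\quad(\varrho\ge2).
\end{equation}

Define
\[
w=u-\zeta,\qquad\sigma=|u|^2-|\zeta|^2,\qquad V=\cV[|u|^2],\qquad W=V-V_0 .
\]
So $W=\cV[\sigma]$ in setting (A), and $W=\cV[\sigma]+\cV[|F|^2]$ in setting (B). Conservation of mass gives $\|w\|_2+\|\sigma\|_1\lesssim1$. Initially $w(0)=P_{\le N}u_0$ and $\|\sigma(0)\|_\cP\lesssim\|u_0\|_2\|u_0\|_q$, so
\begin{equation}\label{init}
\|\nabla w(0)\|_2+\|\sigma(0)\|_\cP\lesssim\delta N .
\end{equation}
For some $0<T_*\le T$ we make the bootstrap assumption
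\begin{equation}\label{boot}
\sup_{0\le t\le T_*}\bigl(\|\nabla w(t)\|_2+\|\sigma(t)\|_\cP\bigr)\le N .
\end{equation}

\subsection{Construction}

For $M\ge1$, let $\theta_M$ be the largest power of two with $\theta_M\le N^{-1}M^{-17/8}$. Let $\cI_M$ be the partition of $[0,T_*)$ by the intervals $[i\theta_M,(i+1)\theta_M)$, $i\in\Z$. Then $\cI_{2M}$ refines $\cI_M$. Put $W_1=P_{\le1}W$, and $W_M=P_MW$ for $M\ge2$.

Set $z_{1/2}=\zeta$. For $M=1,2,4,\dots$, define $z_M$ on each $I=[a,b)\in\cI_M$ by
\[
(i\partial_t+\Delta)z_M=(V_0+P_{\le M}W)z_M,\qquad z_M(a)=z_{M/2}(a).
\]
The difference $y_M=z_M-z_{M/2}$ is continuous on $I$ and satisfies
\begin{equation}\label{yM}
(i\partial_t+\Delta)y_M=(V_0+P_{\le M}W)y_M+W_Mz_{M/2},\qquad y_M(a)=0 .
\end{equation}

Let $I=I_M\subset I_{M/2}\subset\dots\subset I_1$, where $I_L\in\cI_L$ has left endpoint $a_L$. On $I$, the function $z_M$ agrees with the solution that starts from $h$ at time $0$ and evolves under the real potential
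\begin{equation}\label{Wt}
\widetilde W(s)=V_0(s)+\sum_{1\le L\le M}\mathbf 1_{\{s\ge a_L\}}W_L(s).
\end{equation}
By \eqref{zeta}, \eqref{pot1}, \eqref{pot2} and \eqref{boot},
\[
\int_0^b\|\widetilde W\|_\cF\,ds\lesssim\delta^2+\sum_{L\ge1}\theta_LL^2N+\int_{I_1}\|F\|_{2,r}^2\,ds\lesssim1 .
\]
Thus Lemma~\ref{lem:dyson} applies to $z_M$ on $I$ with $\kappa\lesssim1$. In particular,
\begin{equation}\label{zLp}
\|z_M(t)\|_\varrho\lesssim\|F(t)\|_\varrho\qquad(\varrho\ge2),
\end{equation}
uniformly in $M$.

By \eqref{pot1}, \eqref{pot2} and the embedding $H^1\subset L^{2d/(d-2)}$, multiplication by $V_0+P_{\le M}W$ has norm $O(M^2N+\|F\|_{2,r}^2)$ on $H^1$. The integral of this quantity over $I$ is $O(1)$. We apply Gronwall's inequality to \eqref{yM} and expand $z_{M/2}$ by Lemma~\ref{lem:dyson}. This gives
\begin{equation}\label{ybound}
\|y_M\|_{L^\infty(I;H^1)}\lesssim\sum_{m\ge0}\int\sup_{I'}\Bigl\|\int_{I'}e^{-is\Delta}(W_MH_\lambda)\,ds\Bigr\|_{H^1}\,d|\mu_m|(\lambda).
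\end{equation}
The supremum is over intervals $I'\subset I\cap[\tau_\lambda,\infty)$, and $|\mu_m|$ has mass at most $C^m/m!$.

We stop the construction at a large level $\Lambda$ and set
\[
z=z_\Lambda,\qquad y=z-\zeta=\sum_{1\le M\le\Lambda}y_M,\qquad v=u-z=w-y .
\]
Away from the finitely many endpoints of the intervals in $\cI_\Lambda$,
\begin{equation}\label{veq}
(i\partial_t+\Delta)v=Vv+\cR,\qquad\cR=(P_{>\Lambda}W)z .
\end{equation}
Each $y_M$ jumps only at the endpoints of the intervals in $\cI_M$, where it is reset to zero. Hence both $\|y\|_{L^\infty_tH^1}$ and the sum of the $H^1$ norms of the jumps of $v$ are bounded by
\[
\cD=\sum_{1\le M\le\Lambda}\ \sum_{I\in\cI_M}\|y_M\|_{L^\infty(I;H^1)} .
\]
The remaining error terms are measured by
\[
\cG=\int_0^{T_*}\Bigl(\|(\cK*\Xi^2)\,\Pi\|_2+\|\cK*(\Pi\,\Xi)\|_\infty\Bigr)\,dt,\qquad\Pi=|z|+|\zeta|,\quad\Xi=|u|+\Pi .
\]
Note that $\|\Xi\|_2+\|v\|_2\lesssim1$. Note also that $V=\cV[|v|^2]+V_1$, where $V_1=\cV[|u|^2-|v|^2]$ satisfies
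\begin{equation}\label{V1}
\|V_1\|_{L^1_tW^{1,\infty}}\lesssim\cG .
\end{equation}

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
Assume \eqref{boot}, and assume that
\begin{equation}\label{DG}
\cD\lesssim\delta N\quad\text{and}\quad\cG\lesssim\delta\quad\text{uniformly in }\Lambda .
\end{equation}
If $\Lambda$ is large enough, then $\|\cR\|_{L^1_tH^1}\le\delta$ and
\begin{equation}\label{improved}
\sup_{0\le t<T_*}\bigl(\|\nabla v\|_2+\|\nabla w\|_2+\|\sigma\|_\cP\bigr)\lesssim\delta^{1/2}N .
\end{equation}
Moreover, $\|v\|_{L^2_tL^q_x}$ and the total variation of $e^{-it\Delta}v$ in $H^1$ over $[0,T_*)$ are at most $C(N)$.
\end{proposition}

\begin{proof}
For fixed $n$, the bound $\|z\|_{H^1}\le\|\zeta\|_{H^1}+\cD$ is uniform in $\Lambda$, and $W$ is bounded in $W^{2,\infty}$ on $[0,T]$. So $\cR\to0$ in $L^1_tH^1$ as $\Lambda\to\infty$. By \eqref{boot} and \eqref{DG} we also have $\|v\|_{H^1}+\|y\|_{H^1}\lesssim N$.

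Consider
\[
\mathcal E=\tfrac12\|\nabla v\|_2^2+\tfrac14\|\sigma\|_\cP^2 .
\]
We have $\partial_t\sigma=-2\dv(j[u]-j[\zeta])$ and $V=\cV[\sigma]+\cV[|\zeta|^2]$. Between the jumps, \eqref{veq} therefore gives
\[
\frac{d\mathcal E}{dt}=\int\nabla\cV[\sigma]\cdot\bigl(j[u]-j[\zeta]-j[v]\bigr)\,dx-\int\nabla\cV[|\zeta|^2]\cdot j[v]\,dx+O\bigl(N\|\cR\|_{H^1}\bigr).
\]
Two applications of \eqref{j} show that
\[
j[u]-j[\zeta]-j[v]=\im\bigl(\bar z\nabla v-z\nabla\bar v+\bar z\nabla y-\zeta\nabla\bar y\bigr)+\nabla\im(\bar vz+\bar y\zeta).
\]
We integrate the last term by parts. No derivative then falls on $z$ or $\zeta$, and at most two fall on $\cV[\sigma]$. Hence
\[
\Bigl|\frac{d\mathcal E}{dt}\Bigr|\lesssim N\Bigl(\|(\cK*\Xi^2)\,\Pi\|_2+\|\cK*(\Pi\,\Xi)\|_\infty+\|\cR\|_{H^1}\Bigr).
\]
Since $\sigma$ is continuous in time, the jumps of $\mathcal E$ add up to $O(N\cD)$. Using \eqref{init} and $v(0)=w(0)$ we find
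\[
\mathcal E\lesssim\delta^2N^2+N(\cG+\delta+\cD)\lesssim\delta N^2 .
\]
As $w=v+y$, this proves \eqref{improved}.

Finally, \eqref{V1} shows that $e=V_1v+\cR$ has norm $O(N)$ in $L^1_tH^1$. The last assertion follows from Lemma~\ref{lem:pert}.
\end{proof}

\section{Almost sure global well-posedness}\label{sec:gwp}

\begin{proposition}\label{prop:A}
Let $u_0\in L^2\cap L^q$ satisfy $\liminf_{N\to\infty}\|P_{>N}u_0\|_{Y_T}=0$. Then the solutions $u^n$ of \eqref{H} with data $P_{\le n}u_0$ are bounded in $L^2([0,T];L^q)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
By Proposition~\ref{prop:as}, almost surely Proposition~\ref{prop:A} applies to $u_0=f^\omega$ for every integer $T$. Lemma~\ref{lem:limit} then gives the theorem for $t\ge0$. Negative times follow by passing to $\bar u(-t)$, because $\overline{f^\omega}$ has the law of the randomization of $\bar f$.
\end{proof}

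\begin{proof}[Proof of Proposition~\ref{prop:A}]
For any small $\delta$, the hypothesis lets us choose $N$ so that setting (A) holds. We assume \eqref{boot} and verify \eqref{DG}.

By Minkowski's inequality and Cauchy--Schwarz, together with \eqref{pot3} and \eqref{zLp},
\[
\|(\cK*\Xi^2)\,\Pi\|_2+\|\cK*(\Pi\,\Xi)\|_\infty\lesssim\bigl(\|\Xi\|_2^2+\|\Xi\|_2\bigr)\|\Pi\|_{2,r}\lesssim\|F\|_{2,r}.
\]
Thus $\cG\lesssim\delta$.

To bound $\cD$ we need to know how fast the potential changes. By \eqref{j},
\[
\partial_t\sigma=-2\dv\im(\bar u\nabla w-\zeta\nabla\bar w)-2\Delta\im(\bar w\zeta).
\]
The kernel of $P_L\cV$ is $L^4G(Lx)$. So for every $L\in2^\Z$, conservation of mass and \eqref{boot} give
\[
\|P_LW\|_1\lesssim L^{4-d},\qquad\|\partial_tP_LW\|_1\lesssim L^{4-d}(LN+L^2).
\]
If $I\in\cI_M$ and $L\le M$, then $|I|(LN+L^2)\lesssim1$. The fundamental theorem of calculus in $t$ shows that $P_LW$ satisfies \eqref{hypW} on $I$, up to a constant.

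We now insert Lemma~\ref{lem:A} into \eqref{ybound}. For $M\ge2$ we apply it to $W_M$. For $M=1$ we apply it to each term of $W_1=\sum_{L\le1}P_LW$ and sum the factors $L^3$. In both cases
\[
\|y_M\|_{L^\infty(I;H^1)}\lesssim\delta M^{\frac{17}4-\frac d2}.
\]
There are $O(NM^{17/8})$ intervals in $\cI_M$, and $\frac{17}8+\frac{17}4<\frac{13}2\le\frac d2$. Hence
\[
\cD\lesssim\delta N\sum_{M\ge1}M^{\frac{17}8+\frac{17}4-\frac d2}\lesssim\delta N .
\]

So Proposition~\ref{prop:energy} applies. If $\delta$ is small, then \eqref{improved} strictly improves \eqref{boot}. By \eqref{init} and continuity in $T_*$, the bound \eqref{boot} holds with $T_*=T$. Proposition~\ref{prop:energy} and \eqref{zLp} now give
\[
\|u^n\|_{L^2([0,T];L^q)}\le\|v\|_{L^2_tL^q_x}+\|z\|_{L^2_tL^q_x}\le C(N)
\]
for all $n\ge2N$.
\end{proof}

\section{Almost sure scattering for radial data}\label{sec:scat}

\begin{proposition}\label{prop:B}
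Let $u_0\in L^2\cap L^q$ satisfy $\liminf_{N\to\infty}\|P_{>N}u_0\|_Z=0$. Let $u^n$ be the solution of \eqref{H} with data $P_{\le n}u_0$, and put $\phi^n(t)=e^{-it\Delta}u^n(t)-P_{\le n}u_0$. There is a constant $C$ such that, for all large $n$,
\[
\|u^n\|_{L^2([0,\infty);L^q)}+\sup_{t\ge0}\|\phi^n(t)\|_{H^1}+\sum_{i=1}^J\|\phi^n(t_i)-\phi^n(t_{i-1})\|_{H^1}\le C
\]
whenever $0\le t_0<\dots<t_J$ and $t_i-t_{i-1}\ge1$ for all $i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
By Proposition~\ref{prop:as}, almost surely Proposition~\ref{prop:B} applies to $u_0=f^\omega$. We have $u^n(t)\to u(t)$ in $L^2$ for each $t$. By lower semicontinuity, the same three bounds hold for $u$ and for $\phi(t)=e^{-it\Delta}u(t)-f^\omega$.

Suppose that $\phi(t)$ has no limit in $H^1$ as $t\to\infty$. Then for some $\epsilon>0$ there are arbitrarily late pairs of times at which the values of $\phi$ differ by at least $2\epsilon$. Comparing with a later third time, we find arbitrarily late pairs that are at least one unit apart and at which the values differ by at least $\epsilon$. This contradicts the third bound. So $v^+=\lim_{t\to\infty}\phi(t)$ exists in $H^1$. Negative times are treated by time reversal as before.
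\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
We work in setting (B), with $T$ arbitrary. In addition to \eqref{boot} we make the bootstrap assumption
\begin{equation}\label{boot2}
\int_0^{T_*}\bigl\|\jb x^{-\frac32}u(t)\bigr\|_2^2\,dt\le N .
\end{equation}

\smallskip
\noindent\emph{Step 1: weighted bounds for the parametrix.} Here $V_0=0$. If $(s,\xi)$ lies in the support of the spatial Fourier transform of \eqref{Wt}, then $s\ge a_L$ and $|\xi|\le2L$ for some $L\le M$. For $t\in I$ with $t\ge s$ this gives $(t-s)|\xi|\le2L\theta_L\le2$. Hence the histories of length $m$ in the expansion of $z_M$ on $I$ satisfy
\begin{equation}\label{hist}
|\xi_\lambda|\le2mM,\qquad|X_\lambda(t)|\le4m\quad\text{for }t\in I,\ t\ge\tau_\lambda .
\end{equation}
Since $|\mu_m|$ has mass at most $C^m/m!$, it follows that $\|\jb x^bz(t)\|_\varrho\lesssim_b\|\jb x^bF(t)\|_\varrho$ for all $b\in\R$ and $\varrho\ge2$.

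The function $h$ has frequencies at least $N$. So the definition of $Z$ and \eqref{LS} give
\begin{equation}\label{Pi}
\|\jb x^\alpha\Pi\|_{L^2_tL^r_x}\lesssim\delta N^{-\frac12},\qquad\|\jb x^{-\frac32}\Pi\|_{L^2_{t,x}}\lesssim\delta .
\end{equation}
Put $\ell(t)=\|\jb x^{-3/2}\Xi(t)\|_2$. By \eqref{boot2} and \eqref{Pi}, $\int_0^{T_*}\ell^2\,dt\lesssim N$.

\smallskip
\noindent\emph{Step 2: the bound for $\cG$.} By \eqref{pot4} and H\"older's inequality, for every $x'\in\R^d$,
\[
\bigl\|\cK(x-x')\jb x^{\frac32}\Pi(x)\bigr\|_{L^2_x}\lesssim\jb{x'}^{-\frac32}\|\jb x^\alpha\Pi\|_r .
\]
We use Minkowski's inequality for the first term in $\cG$ and Cauchy--Schwarz for the second. Both terms are $O(\ell\,\|\jb x^\alpha\Pi\|_r)$. Therefore $\cG\lesssim N^{1/2}\cdot\delta N^{-1/2}=\delta$.

\smallskip
\noindent\emph{Step 3: the bound for $\cD$.} Let
\[
\mathsf m(t)=\int\jb x^{-\frac32}|u(t)|^2\,dx\lesssim\min\bigl(1,\ell(t)\bigr).
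\]
Recall that $W=\cV[|u|^2]$ in this setting. Minkowski's inequality gives
\begin{equation}\label{WM}
\bigl\|\jb x^{\frac32-\alpha}W_M(t)\bigr\|_p\lesssim M^{4-\frac dp}\,\mathsf m(t)=M^{\frac{17}4-\frac d2}\,\mathsf m(t).
\end{equation}
For $M\ge2$ this uses the kernel $M^4G(Mx)$ and $\alpha-\frac32\ge\frac32$. For $M=1$ it uses \eqref{pot4}.

Next we control the variation of $\mathsf m$. We have $\mathsf m'=2\int\mathbf b\cdot j[u]\,dx$, where $\mathbf b=\nabla\jb x^{-3/2}$ and $|\mathbf b|+|\nabla\mathbf b|\lesssim\jb x^{-5/2}$. By \eqref{j} and \eqref{boot}, the contribution of $j[u]-j[F]$ is $O(N\ell)$.

For $j[F]$ we expand $F=\sum_KP_KF$. In each term we integrate by parts, if necessary, so that the derivative falls on the factor of lower frequency. Then \eqref{LS} gives
\[
\int_\R\Bigl|\int\mathbf b\cdot j[F]\,dx\Bigr|\,dt\lesssim\sum_{1\le K\le K'}\Bigl(\frac K{K'}\Bigr)^{1/2}\|P_Kh\|_2\|P_{K'}h\|_2\lesssim\delta^2 .
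\]
Hence $\int_0^{T_*}\mathsf m|\mathsf m'|\,dt\lesssim N^2$. Every interval in $\cI_M$ except possibly the last has length $\theta_M$, so
\begin{equation}\label{supm}
\sum_{I\in\cI_M}\sup_I\mathsf m^2\lesssim1+\theta_M^{-1}\int_0^{T_*}\mathsf m^2\,dt+\int_0^{T_*}\mathsf m|\mathsf m'|\,dt\lesssim M^{\frac{17}8}N^2 .
\end{equation}

By \eqref{hist} we may insert Lemma~\ref{lem:B} into \eqref{ybound} with $R=4m+1$. With \eqref{WM} this yields
\[
\|y_M\|_{L^\infty(I;H^1)}\lesssim M^{\frac{17}4-\frac d2}\,a_I(h)\,\sup_I\mathsf m .
\]
We sum over $I$ by Cauchy--Schwarz, using \eqref{supm} and $\sum_Ia_I(h)^2\lesssim\delta^2$. The result is
\[
\cD\lesssim\delta N\sum_{M\ge1}M^{\frac{17}{16}+\frac{17}4-\frac d2}\lesssim\delta N .
\]
So Proposition~\ref{prop:energy} applies, and \eqref{boot} is improved.

\smallskip
\noindent\emph{Step 4: the Morawetz estimate.} Let $a(x)=\jb x$ and $\mathcal M=\int\nabla a\cdot j[v]\,dx$. Between the jumps, \eqref{veq} gives
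\[
\frac{d\mathcal M}{dt}=2\int\nabla^2a(\nabla v,\nabla\bar v)\,dx-\frac12\int\Delta^2a\,|v|^2\,dx-\int|v|^2\nabla a\cdot\nabla V\,dx+O(\|\cR\|_{H^1}).
\]
The weight $a$ is convex, and $-\Delta^2a\gtrsim\jb x^{-3}$. Write $V=\cV[|v|^2]+V_1$. The first part contributes
\[
2\iint\frac{(\nabla a(x)-\nabla a(x'))\cdot(x-x')}{|x-x'|^6}\,|v(x)|^2|v(x')|^2\,dx\,dx'\ge0 .
\]
By \eqref{V1}, the second part contributes $O(\cG)$ after integration in time. By \eqref{j}, a jump $\eta$ of $v$ changes $\mathcal M$ by $O(\|\eta\|_{H^1})$. Finally, $|\mathcal M|\lesssim\|\nabla v\|_2\lesssim\delta^{1/2}N$ by \eqref{improved}. Altogether,
\[
\int_0^{T_*}\bigl\|\jb x^{-\frac32}v\bigr\|_2^2\,dt\lesssim\delta^{1/2}N+\cD+\cG+\delta\lesssim\delta^{1/2}N .
\]
Since $u=v+z$, this and \eqref{Pi} improve \eqref{boot2} when $\delta$ is small.

\smallskip
\noindent\emph{Step 5: conclusion.} By continuity, \eqref{boot} and \eqref{boot2} hold with $T_*=T$, for every $T$ and every $n\ge2N$. The endpoint Strichartz estimate and \eqref{Pi} bound $F$ in $L^2_tL^{2d/(d-2)}_x\cap L^2_tL^r_x$, and hence in $L^2_tL^q_x$. So Proposition~\ref{prop:energy} and \eqref{zLp} give $\|u^n\|_{L^2([0,T];L^q)}\le C(N)$.

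Next,
\[
\phi^n=e^{-it\Delta}w-P_{\le N}u_0=e^{-it\Delta}v+e^{-it\Delta}y-P_{\le N}u_0 .
\]
The first expression shows that $\phi^n$ is bounded in $H^1$. For the last bound take $T>t_J$. The total variation of $e^{-it\Delta}v$ in $H^1$ is at most $C(N)$. The times $t_i$ lie in distinct intervals of each partition $\cI_M$, so $\sum_i\|y(t_i)\|_{H^1}\le\cD\lesssim N$. None of these bounds depends on $T$ or $n$.
\end{proof}

\end{document}
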